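# A short proof of convergence to the critical measure for the asymmetric zero-range process with site disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahadoran, Mountford, Ravishankar and Saada proved that the nearest-neighbour asymmetric zero-range process with site disorder converges to its maximal invariant measure from every configuration whose lower density to the left is at least critical. Their proof rests on a hydrodynamic limit and a local equilibrium theorem. We give a short proof that uses neither. It combines elementary laws of large numbers with the fact that two coupling discrepancies of opposite types cannot cross. It also removes two hypotheses on the environment.

## 1. The theorem

Write $\mathbb N=\{0,1,\dots\}$. Fix $c\in(0,1)$, an environment $\alpha:\mathbb Z\to(c,1]$, rates $p>q\ge0$, and a nondecreasing function $g$ on $\mathbb N$ with $g(0)=0<g(1)$ and $\lim_k g(k)=1$. In the zero-range process $(\eta_t)$ on $\mathbb N^{\mathbb Z}$, site $x$ sends a particle to $x+1$ at rate $p\,\alpha(x)g(\eta_t(x))$ and to $x-1$ at rate $q\,\alpha(x)g(\eta_t(x))$.

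For $\beta\in[0,1)$, let $\theta_\beta$ be the law on $\mathbb N$ with
$$\theta_\beta(k)\propto \frac{\beta^k}{g(1)\cdots g(k)},$$
and let $R(\beta)$ be its mean. These laws are stochastically increasing in $\beta$. They depend continuously on $\beta$, as do their means and variances, and $\int g\,d\theta_\beta=\beta$. The *critical measure* is
$$\mu_c=\bigotimes_{x\in\mathbb Z}\theta_{c/\alpha(x)}.$$

We make three assumptions.

**(A1)** $\liminf_{x\to-\infty}\alpha(x)=c$.

**(A2)** For each $\lambda\in[0,c)$ the limit $\rho_\lambda=\lim_{n\to\infty}\frac1n\sum_{x=-n}^0R(\lambda/\alpha(x))$ exists, and $\rho_c:=\lim_{\lambda\uparrow c}\rho_\lambda$ is finite.

**(H)** With $w(\lambda)=(\rho_c-\rho_\lambda)/(c-\lambda)$, we have $w(\lambda)<\limsup_{\sigma\uparrow c}w(\sigma)$ for every $\lambda\in[0,c)$. The right side may be infinite.

Condition (H) is the weak convexity assumption of [4], rearranged. The function $\lambda\mapsto\rho_\lambda$ is nondecreasing. It is continuous because $R$ is uniformly continuous on compact subsets of $[0,1)$. Also, $\rho_\lambda<\rho_c$ for $\lambda<c$, since otherwise $w$ would vanish on $[\lambda,c)$, contrary to (H).

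**Theorem.** *Assume (A1), (A2) and (H). If $\eta_0\in\mathbb N^{\mathbb Z}$ satisfies*
$$\liminf_{n\to\infty}\frac1n\sum_{x=-n}^0\eta_0(x)\ge\rho_c, \tag{1}$$
*then $\eta_t$ converges in distribution to $\mu_c$ as $t\to\infty$.*

### Previous results

Andjel, Ferrari, Guiol and Landim [2] proved convergence when $q=0$, $g(k)=\mathbf 1_{\{k\ge1\}}$, and the inequality in (1) is strict. Ferrari and Sisko [8] showed, for i.i.d. environments in any dimension and under a growth condition on $\eta_0$, that limit laws are dominated by $\mu_c$.

For general $p,q,g$, the theorem is the main result of Bahadoran, Mountford, Ravishankar and Saada [4, Theorem 2.2]. They make two further assumptions:

- There are sites $x_k\downarrow-\infty$ with $\alpha(x_k)\to c$ and $x_{k+1}/x_k\to1$.
- The averages in (A2), taken over $[0,n]$, converge to the same limits.

Their proof compares $\eta$ with a process fed by a source at distance of order $t$. They establish a hydrodynamic limit and a strong local equilibrium bound for that process. Several lemmas come from the companion paper [3], which also proves that (1) is necessary.

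The same authors later removed (H) for the smaller class of initial configurations that have an asymptotic density [6]. That proof uses a general local equilibrium theorem and the hydrodynamic limit of [5]. See [7] for a survey. Under the general condition (1), the proof in [3, 4] is the only earlier one I know.

### What is new

The proof below gives [4, Theorem 2.2] in full, without the two further assumptions. The authors of [4] expected the condition $x_{k+1}/x_k\to1$ to be an artefact of their method, and this confirms it.

There is no moving source, hydrodynamic limit, local equilibrium theorem, Legendre transform or finite propagation estimate. These are replaced by a non-crossing argument (Lemma 1) and a continuity argument in $\lambda$ (Proposition 3). Beyond textbook probability, the only outside result used is Jackson's theorem on finite queueing networks.

The graphical construction and the use of discrepancies are classical [1, 9, 12]. Bounding the current by means of slow sites, and comparing currents of coupled processes, are ideas from [2, 3, 4]. The upper bound in Section 3 is a one-dimensional shortcut of the Jackson network argument in [4].

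## 2. Preliminaries

Multiplying $p$ and $q$ by a constant only changes the time scale, so we normalize
$$p-q=1,\qquad r:=q/p\in[0,1).$$
Then $1/(1-r)=p$. We use the convention $0^0=1$.

**Coupling.** Give each directed edge a Poisson clock, of rate $p$ for rightward edges and $q$ for leftward edges. Each ring carries an independent uniform mark $U\in(0,1)$. When the edge from $x$ to $y$ rings, a particle jumps along it if $U\le\alpha(x)g(\eta(x))$.

Given $t$, call an edge *silent* if it rings in neither direction during $[0,t]$. Almost surely the silent edges cut $\mathbb Z$ into finite blocks, each with finitely many rings. We may therefore construct the process, and argue about it, one ring at a time.

All processes use the same clocks and marks. Since $g$ is nondecreasing, if only one of two processes jumps at a ring, it is the one with strictly more particles at the departure site. Hence the coupling preserves the sitewise order. It still does so if we remove particles from the smaller process or add particles to the larger one.

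**Jackson's theorem** ([10]; see also [11, Chapter 2]). *Let $I=\{l+1,\dots,m-1\}$. Let $\phi:\{l,\dots,m\}\to[0,\infty)$ satisfy $\phi<\alpha$ on $I$, and suppose that $p\phi(x)-q\phi(x+1)$ is a positive constant for $l\le x<m$. Run the zero-range dynamics on $I$, deleting particles that leave $I$, and adding particles at $l+1$ at rate $p\phi(l)$ and at $m-1$ at rate $q\phi(m)$. This chain is irreducible and positive recurrent, with stationary law $\bigotimes_{x\in I}\theta_{\phi(x)/\alpha(x)}$.*

Fix a bounded nondecreasing function $f$ that depends only on the sites of a finite interval $F$. Such functions determine convergence in distribution, by inclusion–exclusion. So it suffices to prove that $\mathbb E f(\eta_t)\to\int f\,d\mu_c$.

## 3. The upper bound

For a large integer $M$, put
$$\phi(x)=c+\frac1M+r^{M-x}\qquad(x\le M).$$
Then $p\phi(x)-q\phi(x+1)=c+1/M$. As $M\to\infty$ we have $\phi\to c$ on $F$, so $\phi<\alpha$ on $F$ for large $M$.

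Let $I=\{l+1,\dots,m-1\}$ be the maximal interval containing $F$ on which $\phi<\alpha$. It is bounded on the left by (A1), and on the right because $\phi(M)>1$. By maximality, $\alpha(l)\le\phi(l)$ and $\alpha(m)\le\phi(m)$.

Particles of $\eta$ therefore enter $I$ at rates at most $p\phi(l)$ and $q\phi(m)$. So on $I$ the process $\eta$ is dominated by Jackson's chain started from $\eta_0|_I$, and
$$\limsup_{t\to\infty}\mathbb E f(\eta_t)\le\int f\,d\bigotimes_{x\in F}\theta_{\phi(x)/\alpha(x)}.$$
Letting $M\to\infty$ gives
$$\limsup_{t\to\infty}\mathbb E f(\eta_t)\le\int f\,d\mu_c. \tag{2}$$

## 4. The lower bound

### 4.1 A half-line with a sink

Fix a site $N$ to the right of $F$. Delete the particles initially at sites $x\ge N$, and freeze every particle that reaches $N$. This can only lower the process on the sites $x<N$.

Relabel site $N-n$ as $n\in\mathbb N$, put $\alpha_n=\alpha(N-n)$, and write $\eta$ for the modified process until Section 4.5. A site $n\ge1$ now sends particles to $n-1$ at rate $p\alpha_ng(\eta(n))$ and to $n+1$ at rate $q\alpha_ng(\eta(n))$. Site $0$ is a sink, which starts empty and keeps what it receives.

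For $\lambda\in[0,c)$ put $\phi_\lambda(n)=\lambda(1-r^n)$, so that
$$\phi_\lambda(0)=0,\qquad p\phi_\lambda(n+1)-q\phi_\lambda(n)=\lambda. \tag{3}$$
Let $\xi^\lambda$ be the half-line process started with an empty sink and independent occupations $\xi_0^\lambda(n)\sim\theta_{\phi_\lambda(n)/\alpha_n}$ for $n\ge1$. Choose these initial states independently of the clocks and nondecreasing in $\lambda$. Then $\xi^0\equiv0$, and $\xi_t^\lambda\le\xi_t^\sigma$ whenever $\lambda\le\sigma$.

The process $\xi^\lambda$ is stationary on the sites $n\ge1$. Indeed, for $\lambda>0$, (3) shows that Jackson's chain on $\{1,\dots,L\}$ started from $\xi^\lambda_0$ is stationary. That chain agrees with $\xi^\lambda$ on $\{1,\dots,n\}$ up to time $t$ whenever there is a silent edge between $n$ and $L$. Now let $L\to\infty$.

Define the *heights*, which include the particles in the sink, and their differences:
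$$h_t(n)=\sum_{j=0}^n\eta_t(j),\qquad h_t^\lambda(n)=\sum_{j=0}^n\xi_t^\lambda(j),\qquad D_t^\lambda=h_t-h_t^\lambda.$$

The parameters $\phi_\lambda(n)/\alpha_n$ lie in $[0,\lambda/c]$. So the variables $\xi_0^\lambda(n)$ have bounded variances, and their means are $R(\lambda/\alpha_n)+o(1)$. Kolmogorov's strong law and (A2) give the first limit below. The second follows from (1) and $\rho_\lambda<\rho_c$. Almost surely, as $n\to\infty$,
$$h_0^\lambda(n)/n\to\rho_\lambda,\qquad D_0^\lambda(n)\to+\infty. \tag{4}$$

### 4.2 Discrepancies do not cross

**Lemma 1.** *Let $0\le\lambda\le\sigma<c$ and $0\le s\le t$. Almost surely:*

(a) $\inf_nD_t^\lambda(n)\ge\inf_nD_0^\lambda(n)>-\infty$.

(b) *If $\eta_t(n)<\xi_t^\lambda(n)$ at a site $n\ge1$, then there are integers $0\le y<z$ with*
$$D_s^\lambda(y)\ge D_t^\lambda(n)\qquad\text{and}\qquad D_s^\sigma(z)\le D_t^\sigma(n).$$

*Proof.* Write $D=D^\lambda$, and consider a ring from $j$ to $j'=j\pm1$. It changes $D$ only if exactly one of $\eta,\xi^\lambda$ jumps. In that case
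$$|D(j)-D(j-1)|=|\eta(j)-\xi^\lambda(j)|$$
decreases by one, and the only value of $D$ that changes is $D(\min(j,j'))$. So *one of $D(j-1)$ and $D(j)$ moves one unit towards the other*. Together with (4), this proves (a).

For $\ell\in\mathbb Z+\frac12$, say that a site $j\ge1$ carries

- a *$\lambda$-surplus with label $\ell$* if $D(j-1)<\ell<D(j)$;
- a *$\lambda$-deficit with label $\ell$* if $D(j-1)>\ell>D(j)$.

These discrepancies are the upward and downward sign changes of the sequence $D-\ell$. If the ring above alters the signs of $D-\ell$, it flips one entry to agree with a neighbour. The sign change at $j$ then moves to $j'$, or cancels an opposite sign change at $j'$, or disappears if $j'=0$.

No discrepancy is ever created. Each one present at time $t$ thus has a trajectory on $[0,t]$ with constant type and label. It makes nearest-neighbour steps, and moves only at rings whose departure site it occupies.

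In the situation of (b), site $n$ carries at time $t$ a $\lambda$-deficit with label $b=D_t^\lambda(n)+\frac12$. We have $D_t^\sigma(k)=D_0^\sigma(k)$ whenever the edge $\{k,k+1\}$ is silent, so $D_t^\sigma$ is unbounded above by (4). Hence some site $n'>n$ carries at time $t$ a $\sigma$-surplus with label $a=D_t^\sigma(n)+\frac12$.

Follow the trajectories of these two discrepancies. At the site of the first, $\eta<\xi^\lambda$. At the site of the second, $\eta>\xi^\sigma\ge\xi^\lambda$. They therefore never share a site, and so never move at the same ring. It follows that they keep their order.

Call their positions at time $s$ respectively $y+1$ and $z+1$. Then $y<z$, $D_s^\lambda(y)>b$ and $D_s^\sigma(z)<a$. Since heights are integers, (b) follows. ∎

### 4.3 Laws of large numbers

We write $o(t+n)$ for a random error $e_t(n)$ such that $\sup_{n\ge0}|e_t(n)|/(t+n)\to0$ in probability as $t\to\infty$. Likewise, $o(t)$ is understood in probability. "With high probability" means with probability tending to $1$ as $t\to\infty$.

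**Lemma 2.** *For every $\lambda\in[0,c)$,*
$$h_t^\lambda(n)=\lambda t+\rho_\lambda n+o(t+n). \tag{5}$$
*Moreover,*
$$h_t(n)\ge ct+\rho_cn-o(t+n), \tag{6}$$
$$h_t(n)\le ct+o(t)\quad\text{for each fixed }n. \tag{7}$$

*Proof.* Put $u_s(n)=\alpha_ng(\eta_s(n))\in[0,1]$ for $n\ge1$, and $u_s(0)=0$. Counting jumps across the edge $\{n,n+1\}$ gives
$$h_t(n)=h_0(n)+\int_0^t\big[pu_s(n+1)-qu_s(n)\big]\,ds+M_t(n), \tag{8}$$
where $M_t(n)$ is a martingale with $\mathbb E M_t(n)^2\le(p+q)t$. The same identity holds for $h^\lambda$, with $u^\lambda$ defined from $\xi^\lambda$.

*Proof of (5).* By stationarity, the sequence $h_t^\lambda(\cdot)-h_t^\lambda(0)$ has the law of $h_0^\lambda(\cdot)$. By (4) it therefore equals $\rho_\lambda n+o(t+n)$. It remains to show that $h_t^\lambda(0)/t\to\lambda$ in probability.

Fix $L$ and average (8) over $0\le n<L$. Up to an error whose $L^1$ norm is $O(\sqrt t)$, this gives $h_t^\lambda(0)=\int_0^tA_s\,ds$, where
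$$A_s=\frac1L\big[u_s^\lambda(1)+\dots+u_s^\lambda(L-1)+p\,u_s^\lambda(L)\big].$$
For fixed $s$, the variables $u_s^\lambda(n)$ are independent with means $\phi_\lambda(n)$. So $\mathbb EA_s=\lambda$ by (3), and $\operatorname{Var}A_s\le p^2/L$. Thus
$$\limsup_{t\to\infty}\mathbb E\,|h_t^\lambda(0)/t-\lambda|\le p/\sqrt L,$$
and $L$ is arbitrary.

*Proof of (6).* Lemma 1(a) and (5) give $h_t(n)\ge\lambda t+\rho_\lambda n-o(t+n)$ for every $\lambda<c$. Let $\lambda\uparrow c$.

*Proof of (7).* Fix $k>n$. Multiply (8) at site $j$ by $r^{k-1-j}$ and sum over $0\le j<k$. Since $q=pr$, the integrands telescope to $pu_s(k)\le p\alpha_k$. As $h_t(\cdot)$ is nonnegative and nondecreasing,
$$p(1-r^{k-n})\,h_t(n)\le\sum_{j=0}^{k-1}r^{k-1-j}h_t(j)\le p\alpha_kt+o(t).$$
By (A1), we may let $k\to\infty$ along sites with $\alpha_k\to c$. ∎

### 4.4 A continuity argument

Call $\lambda\in[0,c)$ *good* if there is an $\varepsilon>0$ such that, with high probability,
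$$\eta_t(n)\ge\xi_t^\lambda(n)\quad\text{for all }n\ge1\text{ with }h_t(n)\le(c+\varepsilon)t. \tag{9}$$

**Proposition 3.** *Every $\lambda\in[0,c)$ is good.*

The idea is to trace a violation of (9) back to a slightly earlier time. There it forces a violation for a smaller parameter that is already known to be good.

*Proof.* Since $\xi^0\equiv0$ and $\xi^\lambda$ is nondecreasing in $\lambda$, the good values form an interval containing $0$. Suppose that its supremum $\lambda_*$ is less than $c$.

**Choice of constants.** By (H), there are $\sigma\in(\lambda_*,c)$ and $v>0$ with $w(\lambda_*)<1/v<w(\sigma)$. By continuity of $\rho$, we can choose a good $\kappa\le\lambda_*$ and a $\lambda\in(\lambda_*,\sigma)$, both close to $\lambda_*$, such that
$$v(\rho_c-\rho_\kappa)<c-\lambda,\qquad v(\rho_c-\rho_\sigma)>c-\sigma. \tag{10}$$
We show that $\lambda$ is good, which contradicts $\lambda>\lambda_*$.

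Let $\varepsilon_0$ be a constant for which $\kappa$ satisfies (9), and fix $\delta>0$ with $\rho_cv\delta<\varepsilon_0$. Write $t=s+\tau$ with $\tau=\delta s$. Define $\varepsilon$ by
$$\varepsilon t=\big[v(\rho_c-\rho_\sigma)-(c-\sigma)\big]\tau. \tag{11}$$
It does not depend on $t$, and it is positive by (10).

If the deterministic function $\gamma(t)$ tends to $0$ slowly enough, the following hold with high probability:

- At both times $s$ and $t$, the errors in (6), and in (5) for $\kappa,\lambda,\sigma$, are at most $\gamma(t)(t+n)$ for all $n$.
- Property (9) holds for $\kappa$ and $\varepsilon_0$ at time $s$.

We work on this event, so every error term below has a deterministic bound. We claim that (9) then holds for $\lambda$ and $\varepsilon$ once $t$ is large.

**Tracing back.** Suppose instead that $\eta_t(n)<\xi_t^\lambda(n)$ and $h_t(n)\le(c+\varepsilon)t$ for some $n\ge1$. Take $y<z$ from Lemma 1(b). By (5), (6) and $\rho_\lambda<\rho_c$,
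$$D_s^\lambda(y)\ge D_t^\lambda(n)\ge(c-\lambda)t-o(t). \tag{12}$$
By (5) and (11),
$$D_s^\sigma(z)\le D_t^\sigma(n)\le(c+\varepsilon)t-h_t^\sigma(0)=(c-\sigma)s+(\rho_c-\rho_\sigma)v\tau+o(t). \tag{13}$$
On the other hand, (5) and (6) give
$$D_s^\sigma(z)\ge(c-\sigma)s+(\rho_c-\rho_\sigma)z-o(t+z).$$
Since $\rho_\sigma<\rho_c$, comparison with (13) yields
$$y<z\le v\tau+o(t). \tag{14}$$

**Using that $\kappa$ is good.** By (5), (13) and (14), for large $t$,
$$h_s(z)=D_s^\sigma(z)+h_s^\sigma(z)\le cs+\rho_cv\tau+o(t)\le(c+\varepsilon_0)s.$$
Since $h_s(\cdot)$ is nondecreasing, (9) gives $\eta_s\ge\xi_s^\kappa$ on $\{1,\dots,z\}$. Consequently
$$D_s^\kappa(y)\le D_s^\kappa(z).$$
But (5) and (12)–(14) give
$$D_s^\kappa(y)=D_s^\lambda(y)+(\lambda-\kappa)s+(\rho_\lambda-\rho_\kappa)y+o(t)\ \ge\ (c-\kappa)s+(c-\lambda)\tau-o(t),$$
$$D_s^\kappa(z)=D_s^\sigma(z)+(\sigma-\kappa)s+(\rho_\sigma-\rho_\kappa)z+o(t)\ \le\ (c-\kappa)s+(\rho_c-\rho_\kappa)v\tau+o(t).$$
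As $\tau$ is a fixed positive multiple of $t$, the last three displays contradict the first inequality in (10) for large $t$. This proves the claim, so $\lambda$ is good. ∎

### 4.5 End of the proof of the theorem

Fix $\lambda<c$. By Proposition 3 and (7), for each fixed $n\ge1$ we have $\eta_t(n)\ge\xi_t^\lambda(n)$ with high probability.

Return to the original process and coordinates. The original process dominates the half-line process on $F$, and $\xi^\lambda$ is stationary there. Hence
$$\liminf_{t\to\infty}\mathbb E f(\eta_t)\ge\int f\,d\bigotimes_{x\in F}\theta_{\lambda(1-r^{N-x})/\alpha(x)}.$$
Let $\lambda\uparrow c$ and then $N\to\infty$. The right side tends to $\int f\,d\mu_c$. Together with (2), this proves the theorem. ∎
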